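\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RL}{\textup{R(lin)}}
\newcommand{\RQ}{\textup{R(quad)}}
\newcommand{\pr}[1]{\llbracket #1\rrbracket}

\title{Refuting the 3XOR Principle Formulas with Two Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tzameret proved that the formulas encoding the 3XOR principle of Feige, Kim and Ofek have polynomial-size refutations in \RQ, resolution over quadratic equations. It follows that feasible interpolation for \RQ, or weak automatizability of its linear version \RL, would give a deterministic polynomial-time refutation algorithm for random 3CNFs with $\Omega(n^{1.4})$ clauses.

We give a simpler proof. The refutation adds up products of axioms and literals according to two polynomial identities, one read modulo $2$ and one read as an inequality. Each of its lines involves only a constant number of polynomials. The consequence for \RL\ follows by substituting into this refutation.
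\end{abstract}

\section{Introduction}

A random 3CNF with $n$ variables and $cn$ clauses is almost surely unsatisfiable when $c$ is large, but certifying this efficiently appears to require many more clauses. Feige and Ofek \cite{FO07} do it in polynomial time with $\Omega(n^{1.5})$ clauses. Feige, Kim and Ofek \cite{FKO06} showed that short \emph{witnesses} of unsatisfiability exist already with $\Omega(n^{1.4})$ clauses. We know of no polynomial-time refutation algorithm at that density.

Tzameret \cite{Tza} connected this gap to proof complexity. The part of the witness that seems hard to find rests on a combinatorial statement, the \emph{3XOR principle}. He encoded its negation by formulas $\Upsilon_n$, showed that an efficient interpolant for $\Upsilon_n$ would close the gap, and constructed short refutations of $\Upsilon_n$ in a weak proof system. Our purpose is to simplify his proof.

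\subsection{Results}

The main result of \cite{Tza} consists of a reduction and an upper bound. We prove both.

\begin{theorem}\label{thm:red}
Suppose that a proof system has interpolation in time $T$ and has refutations of $\Upsilon_n$ of size $s(n)$. Then random 3CNFs with $n$ variables and $\Omega(n^{1.4})$ clauses have a deterministic refutation algorithm that makes $O(n^{0.4})$ calls to a procedure of running time $T(s(n))$, and otherwise runs in polynomial time.
\end{theorem}

(The time bound $T(s(n))$ stated in \cite{Tza} suppresses the number of calls, which is $O(n^3)$ there.) The technical work lies in the upper bound.

\begin{theorem}\label{thm:main}
The formulas $\Upsilon_n$ have polynomial-size \RQ\ refutations. These can be constructed in polynomial time, and each of their lines is a disjunction of $O(1)$ statements of the form $f\in S$, with $f$ a polynomial and $S$ a set of integers.
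\end{theorem}

\begin{corollary}\label{cor:alg}
If \RQ\ has feasible interpolation, or if \RL\ is weakly automatizable, then random 3CNFs with $\Omega(n^{1.4})$ clauses have a deterministic polynomial-time refutation algorithm.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses no outside result. Theorem~\ref{thm:red} uses one, as in \cite{Tza}: the existence of the witnesses of \cite{FKO06}.

\subsection{Relations to previous work}

The formula $\Upsilon_n$ describes $t$ tuples of clauses and an assignment. A parity argument shows that each tuple contains a clause violated as a 3XOR, and a counting argument shows that many clauses are violated. This plan is due to \cite{FKO06}, and both \cite{Tza} and we follow it. M\"uller and Tzameret \cite{MT} had earlier formalized the whole witness in $\mathrm{TC}^0$-Frege, which contains \RQ.

\paragraph{Comparison with Tzameret \cite{Tza}.}
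The refutation in \cite[Section 6]{Tza} is the only other proof of the upper bound that we know. It assumes that all clauses of a tuple are satisfied, and refutes this by a parity analysis of each variable followed by a sequence of substitutions. It then transforms that refutation into a derivation of a long disjunction. A further argument transfers the disjunction from positions in the tuple to clauses of the 3CNF. Finally the disjunction is converted into a sum, and a lemma on products of two sums is applied.

We never express that \emph{some} clause of a tuple is violated. We work throughout with the \emph{number} $W$ of its violated clauses, which is a quadratic polynomial in the given variables. Identity~\eqref{eq:one} shows that $W$ is odd, and identity~\eqref{eq:two} sums $W$ over the tuples. This removes all the intermediate stages just listed. It also gives the bound on lines in Theorem~\ref{thm:main}, whereas the long disjunctions of \cite{Tza} involve a growing number of polynomials. For \RL, we bypass the separate theorem of \cite{Tza} that \RL\ and \RQ\ are equivalent with respect to weak automatizability.

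Our elementary tools are not new. Addition, case analysis and implicational completeness for \RL\ are due to Raz and Tzameret \cite{RT08}. Multiplication by a literal is the rule of Lov\'asz and Schrijver \cite{LS91}, and a form of it occurs in \cite{Tza}. The use of quadratic terms to compose maps goes back to Pudl\'ak \cite{Pud03}. We prove everything that we need of these.

\section{Preliminaries}

A random 3CNF consists of $m$ independent uniform clauses, each on three distinct variables out of $n$. A \emph{refutation algorithm} accepts no satisfiable 3CNF and accepts a random one with probability $1-o(1)$. An assignment \emph{violates a clause as a 3XOR} if it makes an even number of its literals true.

Consider a family of unsatisfiable formulas $A\wedge B$ in which $A$ and $B$ share only the variables $X$. An \emph{interpolant} maps each assignment $\alpha$ to $X$ to a bit. The value $1$ guarantees that $A(\alpha)$ is unsatisfiable, and the value $0$ that $B(\alpha)$ is. A proof system has \emph{interpolation in time $T$} if every such family with refutations of size $s(n)$ has an interpolant computable in time $T(s(n))$. Interpolation is \emph{feasible} if $T$ is a polynomial. Since our refutations are constructible, Corollary~\ref{cor:alg} also holds if the interpolation algorithm requires the refutation as an input.

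A system is \emph{automatizable} if refutations can be found in time polynomial in the size of the formula and of its shortest refutation. It is \emph{weakly automatizable} if an automatizable system polynomially simulates it.

\section{The 3XOR principle}

An \emph{inconsistent even $k$-tuple} of a 3CNF $K$ is a list of $k$ of its clauses in which every variable occurs an even number of times and the number of negative literals is odd. There are $3k$ occurrences in all, so $k$ is even. A \emph{$(k,t,d)$-collection} is a list of $t$ such tuples that uses each clause at most $d$ times.

\medskip\noindent\textbf{The 3XOR principle} \cite{FKO06}\textbf{.}
\emph{If $K$ has a $(k,t,d)$-collection, then every assignment violates at least $t/d$ clauses of $K$ as 3XORs.}
\medskip

The negation of the principle is written as $\Upsilon_n=A\wedge B$, with further parameters $m,k,t,d\le n^2$, where $k$ is even. The shared variables encode a 3CNF $K$ with $m$ clauses, and:
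\begin{itemize}
\item $A(K)$ is satisfiable iff $K$ has a $(k,t,d)$-collection;
\item $B(K)$ is satisfiable iff some assignment violates fewer than $t/d$ clauses of $K$ as 3XORs.
\end{itemize}
Section~\ref{sec:red} applies to any encoding with these two properties. The explicit one is in Section~\ref{sec:formula}.

\section{From short proofs to refutation algorithms}\label{sec:red}

This section is a streamlined form of the reduction in \cite{Tza}. Let $I$ be the sum, over the variables of $K$, of the absolute difference between the numbers of positive and negative occurrences. Let $M$ be the symmetric matrix with zero diagonal in which $2M_{ij}$ is the number of clauses containing variables $i,j$ with opposite signs, minus the number containing them with equal signs. Let $\lambda$ be its largest eigenvalue.

\begin{theorem}[Feige, Kim and Ofek \cite{FKO06}]\label{thm:fko}
There are constants $C,c$ such that, with probability $1-o(1)$, a random 3CNF with $m=\lceil Cn^{1.4}\rceil$ clauses has a $(k,t,d)$-collection with $k,d\le cn^{0.2}$ and $d(I+\lambda n)/2<t<n^2$.
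\end{theorem}

Put $\beta=\lfloor (I+\lambda n)/2\rfloor$. This is the least integer $b\ge0$ for which $(2b+2-I)\mathrm{Id}-nM$ is positive definite, so it is computable in polynomial time.

As shown in \cite{FKO06}, \emph{a satisfying assignment violates at most $\beta$ clauses as 3XORs}. Indeed, write the assignment as $\sigma\in\{\pm1\}^n$, with $+1$ for true. If a satisfied clause has literal values $a_1,a_2,a_3$, then $a_1+a_2+a_3-a_1a_2-a_1a_3-a_2a_3$ equals $2$ when the clause is violated as a 3XOR, and $0$ otherwise. The sum of this expression over the clauses is at most $I+\sigma^{\mathsf T}M\sigma\le I+\lambda n$.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Let $K$ consist of the first $\lceil Cn^{1.4}\rceil$ input clauses, and compute $\beta$. For all $k,d\le cn^{0.2}$ with $k$ even and $t:=d\beta+1<n^2$, evaluate the interpolant at $K$. Accept if some value is $0$.

If we accept, then $B(K)$ is unsatisfiable. Every assignment then violates at least $t/d>\beta$ clauses as 3XORs, so $K$ is unsatisfiable. On the other hand, the collection of Theorem~\ref{thm:fko} has more than $d\beta$ tuples, and any $d\beta+1$ of them show that $A(K)$ is satisfiable. For these parameters the interpolant must be $0$, so we accept with probability $1-o(1)$.
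\end{proof}

\section{The refutation systems and the formula}

\subsection{The systems \RL\ and \RQ}

A line of \RQ\ is a set of equations $f=a$, read as a disjunction, where $f$ is an integer polynomial of degree at most $2$ and $a$ is an integer. Like terms are collected, constants may be moved between the two sides, and size is measured with coefficients in unary. We write $f\in S$ for $\bigvee_{a\in S}(f=a)$. There are three rules:
\begin{itemize}
\item \emph{resolution}: from $D\vee(f=a)$ and $E\vee(g=b)$ derive $D\vee E\vee(f-g=a-b)$;
\item \emph{weakening}: add an equation to a line;
\item \emph{simplification}: delete an equation $0=a$ with $a\ne0$.
\end{itemize}
For all variables $v,w$ the \emph{Boolean axioms} are $v\in\{0,1\}$ and
\begin{equation}\label{eq:bool}
vw\in\{0,1\},\qquad v-vw\in\{0,1\},\qquad w-vw\in\{0,1\},\qquad v+w-vw\in\{0,1\}.
\end{equation}
A refutation is a derivation of the empty line. The system \RL\ \cite{RT08} is the fragment in which all equations are linear.

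The axiom $vw\in\{0,1\}$ is missing from the list printed in \cite{Tza}, but it is needed there too. The other axioms allow $v=w=0$ with $vw=-1$. Yet \cite{Tza} states that the system is complete, and its refutation infers $vw=0$ from $v=0$ and $vw=w$ from $v=1$. These two inferences give the missing axiom in $O(1)$ lines.

\subsection{The 3XOR principle formula}\label{sec:formula}

We use the encoding of \cite[Section 5.3]{Tza}. Literal number $i\in[n]$ is the $i$th variable, and literal number $i+n$ is its negation. Clause $r\in[m]$ occupies the positions $R_r=\{3r-2,3r-1,3r\}$. The variables have the following meanings:
\begin{center}
\begin{tabular}{ll}
$x_{\ell i}$ & position $\ell\in[3m]$ holds literal $i\in[2n]$ (the shared variables);\\
$y^s_{jr}$ & member $j\in[k]$ of tuple $s\in[t]$ is clause $r$;\\
$z_i$ & the assignment makes variable $i\in[n]$ true;\\
$u_r$ & clause $r$ is not violated as a 3XOR.
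\end{tabular}
\end{center}
There are also single variables $\pr{y^s_{jr}x_{\ell i}}$ and $\pr{x_{\ell i}z_{i'}}$. The \emph{product axioms} for a variable $\pr{vw}$ say that $v-\pr{vw}$, $w-\pr{vw}$ and $v+w-\pr{vw}$ lie in $\{0,1\}$. On $0,1$ assignments they force $\pr{vw}=vw$.

We abbreviate some linear forms. For $i\in[n]$ let
\[
q_{\ell i}=\pr{x_{\ell i}z_i},\qquad q_{\ell,i+n}=x_{\ell,i+n}-\pr{x_{\ell,i+n}z_i},
\]
and for $r\in[m]$, $s\in[t]$, $i\in[2n]$ let
\[
U_r=\sum_{\ell\in R_r}\sum_{i\in[2n]}q_{\ell i},\qquad
T^s_i=\sum_{j,r}\sum_{\ell\in R_r}\pr{y^s_{jr}x_{\ell i}},\qquad
D_r=\sum_{s,j}y^s_{jr}.
\]
These count the true literals of clause $r$, the occurrences of literal $i$ in tuple $s$, and the uses of clause $r$, respectively.

\paragraph{The formula $A$} consists of the following lines, for all values of the free indices.
\begin{enumerate}
\item $\sum_i x_{\ell i}=1$.
\item $\sum_r y^s_{jr}=1$.
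\item $\sum_j y^s_{jr}\in\{0,1\}$.
\item The product axioms for $\pr{y^s_{jr}x_{\ell i}}$.
\item $T^s_i+T^s_{i+n}\in\{0,2,\dots,k\}$, for $i\in[n]$.
\item $\sum_{i\in[n]}T^s_{i+n}\in\{1,3,\dots,3k-1\}$.
\item $D_r\in\{0,1,\dots,d\}$.
\end{enumerate}

\paragraph{The formula $B$} consists of the product axioms for $\pr{x_{\ell i}z_{i'}}$ and the following lines.
\begin{enumerate}\setcounter{enumi}{7}
\item $(U_r\in\{0,2\})\vee(u_r=1)$ \ and \ $(U_r\in\{1,3\})\vee(u_r=0)$.
\item $\sum_r u_r\in\{m-\lceil t/d\rceil+1,\dots,m\}$.
\end{enumerate}

In \cite{Tza} the set in axiom 6 is printed as $\{0,3,5,\dots,k-1\}$, where $0$ is a misprint for $1$. We allow every odd value that can occur. This weakens the axiom, so our refutation covers the shorter range as well.

\section{Short refutations for the 3XOR principle}

We use five derived rules, whose routine verification follows the main argument.

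\begin{lemma}\label{lem:rules}
The following derivations can be constructed in \RQ\ in time polynomial in the size of the given data.
\begin{description}
\item[Sum.] From $f_1\in S_1,\dots,f_N\in S_N$ derive $\pm f_1\pm\dots\pm f_N\in\pm S_1\pm\dots\pm S_N$, for any fixed choice of signs.
\item[Intersection.] From $f\in S$ and $f\in S'$ derive $f\in S\cap S'$.
\item[Cases.] Given derivations of a line $E$ from the extra hypothesis $v=0$ and from the extra hypothesis $v=1$, derive $E$.
\item[Local.] From premises of total size $O(1)$, derive any line of size $O(1)$ that they imply on $0,1$ assignments.
\item[Product.] From $f\in S$ with $f$ linear, derive $Lf\in S\cup\{0\}$, where $L$ is $v$ or $1-v$ for a variable $v$.
\end{description}
No quadratic monomial is used other than those in the given data and the conclusion.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\leavevmode

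\medskip\noindent\textbf{Step 1: each tuple has an odd number of violated clauses.}
Fix $s$, omit it from the notation, and put
\[
W=\sum_{j,r}y_{jr}(1-u_r).
\]
For $i\in[n]$ let $\zeta_i=z_i$ and $\zeta_{i+n}=1+z_i$; these are the values of the literals modulo $2$. For $i\in[2n]$ and $\ell\in R_r$ let
\[
e_{jr\ell i}=\zeta_i\pr{y_{jr}x_{\ell i}}-y_{jr}q_{\ell i}.
\]
The sum of all the $e_{jr\ell i}$ is $\sum_{i\in[2n]}\zeta_iT_i-\sum_{j,r}y_{jr}U_r$. Hence, as formal polynomials,
\begin{equation}\label{eq:one}
W=\sum_{j,r}y_{jr}+\sum_{j,r}y_{jr}(U_r-u_r)+\sum_{j,r,\ell,i}e_{jr\ell i}
-\sum_{i\in[n]}z_i(T_i+T_{i+n})-\sum_{i\in[n]}T_{i+n}.
\end{equation}
The last sum is odd by axiom 6. The other four are even, as the following derivations show.
\begin{itemize}
\item Axiom 2 and Sum give $\sum_{j,r}y_{jr}=k$.
\item If $u_r=0$, axiom 8 resolves and simplifies to $U_r\in\{0,2\}$. If $u_r=1$, it gives $U_r\in\{1,3\}$. So Sum and Cases give $U_r-u_r\in\{0,2\}$, and Product gives $y_{jr}(U_r-u_r)\in\{0,2\}$.
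\item The polynomial $e_{jr\ell i}$ has at most five variables. Drop the indices. Under the product axioms, its value is $zyx-yxz=0$ for a positive literal and $(1+z)yx-yx(1-z)=2xyz$ for a negative one. So Local gives $e_{jr\ell i}\in\{0,2\}$.
\item Axiom 5 and Product give $z_i(T_i+T_{i+n})\in\{0,2,\dots,k\}$.
\end{itemize}
Applying Sum according to \eqref{eq:one}, we derive $W\in S$ for a set $S$ of odd integers. Summing the Boolean axioms $y_{jr}-y_{jr}u_r\in\{0,1\}$ gives $W\in\{0,\dots,km\}$. By Intersection and weakening,
\begin{equation}\label{eq:pos}
W\in\{1,\dots,km\}.
\end{equation}

\medskip\noindent\textbf{Step 2: summing over the tuples.}
Write $W^s$ for the polynomial $W$ of tuple $s$, and let $V=\sum_r(1-u_r)$. Since $\sum_sW^s=\sum_r(1-u_r)D_r$, we have, as formal polynomials,
\begin{equation}\label{eq:two}
\sum_sW^s+\sum_r(1-u_r)(d-D_r)-dV=0.
\end{equation}
Axiom 7, Sum and Product give $(1-u_r)(d-D_r)\in\{0,\dots,d\}$. Axiom 9 and Sum give $V\in\{0,\dots,\lceil t/d\rceil-1\}$. Apply Sum according to \eqref{eq:two}, using \eqref{eq:pos} for each $s$ and subtracting $d$ copies of the line for $V$. The result is $0\in S'$, where every element of $S'$ is at least
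\[
t-d(\lceil t/d\rceil-1)>0.
\]
Simplification yields the empty line.

\medskip
We have applied Lemma~\ref{lem:rules} polynomially many times, always to polynomials of polynomial size and to sets of polynomially bounded integers. The refutation is therefore constructible in polynomial time. The derivations in the proof below have $O(1)$ statements $f\in S$ per line, and Cases, which adds one such statement, is nested only to constant depth.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rules}]
Resolving a line $E\vee(f=a)$ against the equations of $g\in S$, one after another, gives
\begin{equation}\label{eq:star}
E\vee(f-g\in a-S).
\end{equation}

\emph{Sum.} Applying \eqref{eq:star} to each equation of $f_1\in S_1$ in turn gives $f_1-f_2\in S_1-S_2$. Subtracting an axiom $v\in\{0,1\}$ from itself and simplifying gives $0=0$. Subtraction from $0=0$ changes signs, so we can also add. Now iterate. All partial sums have coefficients and values bounded by the total size of the premises.

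\emph{Intersection.} For each $a\in S\setminus S'$, use \eqref{eq:star} to replace $f=a$ by $0\in a-S'$, and delete these equations by simplification.

\emph{Cases.} Add the disjunct $v=1$ to every line of the first derivation. Its extra hypothesis becomes a Boolean axiom, and we obtain $E\vee(v=1)$. In the same way we obtain $E\vee(v=0)$. Resolve and simplify.

\emph{Local.} Use Cases on all the $O(1)$ variables. Once $v$ and $w$ have values, only the correct value of $vw$ is consistent with all four axioms \eqref{eq:bool}, so Sum and Intersection derive it. Sum then derives the value of each polynomial involved. If the conclusion is true in the case at hand, it follows by weakening. Otherwise some premise is false. Resolve each of its equations against the derived value and simplify, reaching the empty line; then weaken.

\emph{Product.} Use Cases on $v$, so that $L=b$ with $b\in\{0,1\}$. Local gives $(L-b)w=0$ for each variable $w$ of $f$, and for $w=1$. Sum then gives $(L-b)f=0$. For $b=0$ this is $Lf=0$. For $b=1$, adding $f\in S$ gives $Lf\in S$. In both cases, weaken.
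\end{proof}

\section{Reduction to weak automatizability of \RL}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
The statement about \RQ\ follows from Theorems~\ref{thm:red} and~\ref{thm:main}. For \RL\ we use the standard restriction argument (see \cite{BPR00}).

Suppose that $A(K)$ is satisfiable, and substitute a satisfying assignment, including the encoding of $K$, into our refutation. Every quadratic monomial in the refutation has a factor $y^s_{jr}$ or $\pr{y^s_{jr}x_{\ell i}}$, so all lines become linear. Inferences remain valid. The lines of $A$ become weakenings of $0=0$. The Boolean axioms become true linear lines in at most one variable, which Local derives within \RL. Thus $B(K)$ has a polynomial-size \RL\ refutation.

If \RL\ is weakly automatizable, run the proof search algorithm of the simulating system on $B(K)$ for the corresponding polynomial number of steps. Output $0$ if it finds a refutation, and $1$ otherwise. In the first case $B(K)$ is unsatisfiable, and in the second $A(K)$ is. This is a polynomial-time interpolant, which is all that the proof of Theorem~\ref{thm:red} requires.
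\end{proof}

\begin{thebibliography}{9}
\bibitem{BPR00} M.~L. Bonet, T.~Pitassi and R.~Raz. On interpolation and automatization for Frege systems. \emph{SIAM J. Comput.} 29(6):1939--1967, 2000.
\bibitem{FKO06} U.~Feige, J.~H. Kim and E.~Ofek. Witnesses for non-satisfiability of dense random 3CNF formulas. In \emph{Proc. 47th FOCS}, 497--508, 2006.
\bibitem{FO07} U.~Feige and E.~Ofek. Easily refutable subformulas of large random 3CNF formulas. \emph{Theory of Computing} 3:25--43, 2007.
\bibitem{LS91} L.~Lov\'asz and A.~Schrijver. Cones of matrices and set-functions and 0--1 optimization. \emph{SIAM J. Optim.} 1(2):166--190, 1991.
\bibitem{MT} S.~M\"uller and I.~Tzameret. Short propositional refutations for dense random 3CNF formulas. arXiv:1101.3970, 2011.
\bibitem{Pud03} P.~Pudl\'ak. On reducibility and symmetry of disjoint NP pairs. \emph{Theoret. Comput. Sci.} 295:323--339, 2003.
\bibitem{RT08} R.~Raz and I.~Tzameret. Resolution over linear equations and multilinear proofs. \emph{Ann. Pure Appl. Logic} 155(3):194--224, 2008. arXiv:0708.1529.
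\bibitem{Tza} I.~Tzameret. Sparser random 3-SAT refutation algorithms and the interpolation problem. arXiv:1305.0948, 2013.
\end{thebibliography}

\end{document}
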